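\documentclass[a4paper,fleqn,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GC}{G_{\mathbb{C}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\ed}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
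\DeclareMathOperator{\vol}{vol}

\title{Exact asymptotic transformations of quantum reference frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every compact Lie group, we determine the rate at which covariant operations can turn copies of one pure state exactly into copies of another, when the protocol may declare failure. The rate is given by a family of additive single-copy monotones indexed by analytic discs in the complexified group. Below this rate the failure probability vanishes exponentially. Above it the success probability does, and the same monotones give the strong converse exponent.
\end{abstract}

\section{Introduction}

A state that is not invariant under a symmetry group can serve as a clock, a gyroscope or some other reference frame. In the resource theory of asymmetry such states are manipulated by covariant operations, and the basic asymptotic question is how many copies of a state $\varphi$ can be made per copy of a state $\psi$. There are two standard ways to make this precise. One may tolerate an output that is slightly wrong, or one may insist on an exact output and allow the protocol to announce failure.

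The first version is now well understood. Gour and Spekkens \cite{GS} treated $\mathbb{Z}_2$, $U(1)$ and a restricted class of states for $SU(2)$. Yamaguchi, Mitsuhashi, Shitara and Tajima \cite{YMST} showed that the quantum geometric tensor determines the pure-state rate for every compact Lie group, and Yamaguchi and Tajima \cite{YT} extended the solution to mixed states. Much less is known about exact transformations. There are single-copy criteria \cite{GS,MS}, and the deterministic rate is known for finite groups \cite{SMT}. For continuous groups, to our knowledge, there has been no formula for the exact rate with a vanishing probability of failure, nor for the decay of the success probability above that rate. In this paper we find both.

Let $G$ be a compact Lie group with unitary representations on $\cH$ and $\cK$, and let $\psi\in\cH$ and $\varphi\in\cK$ be unit vectors. Write $p(\psi\to\varphi)$ for the largest $p$ such that $\Lambda(\proj{\psi})=p\proj{\varphi}$ for a covariant, completely positive, trace-nonincreasing map $\Lambda$, and put
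\begin{equation}
p_n(R)=p\big(\psi^{\otimes n}\to\varphi^{\otimes\lfloor Rn\rfloor}\big).
\end{equation}
The representations extend to the complexification $\GC$. By a \emph{disc} we mean a holomorphic map $\gamma$ from a neighbourhood of the closed unit disc to $\GC$ such that $\gamma(0)$ is the identity. To each disc we associate the functional
\begin{equation}\label{eq:functional}
E_\gamma(\psi)=\int_0^1\log\norm{\gamma(e^{2\pi it})\psi}^2\ed t,
\end{equation}
which is nonnegative and additive under the tensor product. We define
\begin{equation}\label{eq:rates}
R_0=\inf_{\gamma:\,E_\gamma(\varphi)>0}\frac{E_\gamma(\psi)}{E_\gamma(\varphi)},\qquad
r(R)=\sup_\gamma\big[RE_\gamma(\varphi)-E_\gamma(\psi)\big].
\end{equation}
The function $r$ is convex and nonnegative on $[0,\infty)$, and it vanishes precisely for $R\le R_0$. Let $R_\infty=\sup\{R: r(R)<\infty\}$. Both $R_0$ and $R_\infty$ may be infinite. The answer also involves a condition on stabilisers:
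\begin{enumerate}[(S)]
\item every $g\in\GC$ with $g\psi\in\C\psi$ satisfies $g\varphi\in\C\varphi$.
\end{enumerate}

\begin{theorem}\label{thm:main}
If (S) fails, then $p(\psi^{\otimes n}\to\varphi^{\otimes m})=0$ for all $n,m\ge1$. If (S) holds, then $R_0>0$ and the following statements are true.
\begin{enumerate}
\item\label{it:direct} If $0<R<R_0$, then $p_n(R)\ge1-e^{-cn}$ for some $c>0$ and all large $n$.
\item\label{it:converse} If $R>R_0$, then $\liminf_{n\to\infty}-\frac1n\log p_n(R)\ge r(R)>0$.
\item\label{it:exponent} For every $R>0$ other than $R_\infty$, $\lim_{n\to\infty}-\frac1n\log p_n(R)=r(R)$.
\end{enumerate}
\end{theorem}

Equivalently to \ref{it:exponent}, the supremum of the rates that can be reached with success probability $e^{-sn}$, where $s>0$, is
\begin{equation}\label{eq:tradeoff}
\inf_{\gamma:\,E_\gamma(\varphi)>0}\frac{s+E_\gamma(\psi)}{E_\gamma(\varphi)}.
\end{equation}
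These formulas refer to a single copy of each state, although the optimisation over discs is infinite-dimensional in general. We do not treat mixed states or protocols that never fail, and at $R=R_\infty$ we only obtain the bound in \ref{it:converse}.

The expression \eqref{eq:tradeoff} has the form of the trade-off that Jensen and Vrana \cite{JV} proved for multipartite entanglement, where the complete family of monotones is not known explicitly. Our approach resembles the method by which Vrana \cite{Vrana} constructed some of them. He evaluates the norm of a state along its orbit under the complexified group. He then matches the resulting variational expression with a quantity defined on large tensor powers, using that the representation-theoretic data in the $n$th power have only polynomial size. The latter quantity is the large deviation rate function for the measurement of the irreducible representation \cite{KW,BCV,FW}. We prove a similar matching for covariant operations. A new feature is that a protocol may discard a part of the system, and the logarithm of the norm of that part is an unknown plurisubharmonic function on $\GC$. Averaging over discs eliminates this function.

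Three special cases illustrate the result; the last two are worked out in Section~\ref{sec:examples}. For $X$ in the Lie algebra of $\GC$, the small disc $\gamma(\zeta)=\exp(\epsilon\zeta X)$ gives
\begin{equation}
E_\gamma(\psi)=\epsilon^2\big(\norm{X\psi}^2-|\langle\psi,X\psi\rangle|^2\big)+O(\epsilon^3).
\end{equation}
The leading term is the quantum geometric tensor, so the bound from \cite{YMST} is the infinitesimal part of \eqref{eq:rates}. When $G$ is a torus, $r(R)$ can be expressed through the two rate functions. For $G=SU(2)$, the spin state $|j,\mu\rangle$ with $-j<\mu\neq0$ yields polarised spin-$\frac12$ particles exactly at rate $j+\mu$, whereas the rate with vanishing error is $(j+\mu)(j-\mu+1)$. Thus large discs impose further constraints.

Section~\ref{sec:notations} fixes the notation and states the results that we quote from complex analysis. In Section~\ref{sec:envelopes} we relate $r(R)$ to a plurisubharmonic envelope and turn that envelope into Kraus operators. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rates}. Two technical lemmas are proved in Appendix~\ref{sec:technical}.

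\section{Notations and preliminaries}\label{sec:notations}

Hilbert spaces are finite-dimensional, inner products are linear in the second argument, and logarithms are natural. The letters $C,c$ denote positive constants that do not depend on the numbers of copies $n,m$. Integrals over $G$ and over unit spheres use the invariant probability measures. The group $\GC$ is a linear algebraic group in which $G$ is Zariski dense, and we denote its identity component by $\GC^0$. Projective representations are covered by passing to a compact central extension of $G$.

We use the following description of probabilistic transformations, which is a covariant form of a standard one (see \cite{CB,MS}). Call a linear map $V:\cH\to\cK\otimes\cE$ \emph{exact} for $(\psi,\varphi)$ if
\begin{equation}
Vg\psi\in g\varphi\otimes\cE\qquad\text{for all }g\in\GC.
\end{equation}
This is an algebraic condition on $g$, so it is enough to check it on $G$.

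\begin{lemma}\label{lem:kraus}
Let $P$ be the projection onto $S=\operatorname{span}G\psi$.
\begin{enumerate}
\item\label{it:krausexists} There is an exact contraction $V$ with $\norm{V\psi}^2=p(\psi\to\varphi)$.
\item\label{it:kraustwirl} If $V$ is exact and $VP\neq0$, then
\begin{equation}\label{eq:twirl}
p(\psi\to\varphi)\ge\frac{\int_G\norm{Vg\psi}^2\ed g}{\norm{\int_Gg^{-1}PV^*VPg\ed g}}\ge\frac{\norm{V\psi}^2}{\dim S\,\norm{VP}^2}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:krausexists}: An optimal covariant map sends $\proj{g\psi}$ to a multiple of $\proj{g\varphi}$ for $g\in G$. Hence each of its Kraus operators sends $g\psi$ into $\C g\varphi$. Let $V$ be their direct sum.

\ref{it:kraustwirl}: The map $\rho\mapsto\int_Gg^{-1}\Tr_{\cE}(VPg\rho g^{-1}PV^*)g\ed g$ is covariant and completely positive. It sends $\proj{\psi}$ to $\proj{\varphi}$ times the first numerator, and it is trace-nonincreasing after division by the first denominator. For the second inequality, let $\sigma=\int_G\proj{g\psi}\ed g$, regarded as an invertible operator on $S$. By invariance $\langle\psi,\sigma^{-1}\psi\rangle=\Tr\sigma^{-1}\sigma=\dim S$, and therefore $\proj{\psi}\le(\dim S)\sigma$.
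\end{proof}

We identify a linear map $V$ on $\Sym^n\cH$ with the homogeneous polynomial map $y\mapsto Vy^{\otimes n}$, and extend $V$ by zero to $\cH^{\otimes n}$. With $N=\dim\cH-1$, the dimension of $\Sym^n\cH$ is $\binom{n+N}{N}$, and its identity operator is
\begin{equation}\label{eq:resolution}
I=\binom{n+N}{N}\int_{\norm{y}=1}\proj{y}^{\otimes n}\ed y.
\end{equation}

Let $o=[\psi]\in\PP(\cH)$. The orbit $\GC\,o$ is smooth and is open in its Zariski closure $Y$. Let $\Omega=\GC^0\,o$ be the component that contains $o$, and let $d=\dim_\C\Omega$. The span $S_n$ of $G\psi^{\otimes n}$ is also the span of the vectors $y^{\otimes n}$ with $[y]\in Y$. The next lemma is a case of a known extension theorem \cite[Appendix]{Bost}.

\begin{lemma}\label{lem:extension}
For every $\epsilon>0$ there is a $C$ such that, for every $n$ and every linear map $V$ from $\Sym^n\cH$ to a Hilbert space,
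\begin{equation}
\norm{V|_{S_n}}\le Ce^{\epsilon n}\sup\big\{\norm{Vy^{\otimes n}}:[y]\in Y,\ \norm{y}=1\big\}.
\end{equation}
\end{lemma}

We give $\PP(\cH)$ the distance $\arccos|\langle x,y\rangle|$, where $x,y$ are unit vectors. The compact orbit $M=Go$ is a submanifold, whose real dimension we denote by $k$.

\begin{lemma}\label{lem:laplace}
As $l\to\infty$,
\begin{equation}
\sup_{\norm{y}=1}\int_G|\langle g\psi,y\rangle|^{2l}\ed g\le\frac{1+o(1)}{\vol M}\Big(\frac{\pi}{l}\Big)^{k/2}.
\end{equation}
\end{lemma}

Next we introduce coordinates. Write $\cH=\C\psi\oplus\C^N$, $y=(y_0,y')$ and $z=y'/y_0$. Split $z=(z_1,z_2)$ orthogonally, with $z_1\in\C^d$ tangent to $\Omega$ at $o$. Near $o$, the variety $Y$ is the graph of a holomorphic function $z_2=O(|z_1|^2)$. For small $\rho$, let $U_\rho$ be the part of this graph where $|z_1|\le\rho$.

When (S) holds, $g[\psi]\mapsto g[\varphi]$ is a well-defined morphism $\Omega\to\PP(\cK)$. Near $o$ we represent it by the vector $\Phi(z_1)$ normalised by $\langle\varphi,\Phi\rangle=1$. We regard $\Phi$ as a function of $z\in\C^N$ that does not depend on $z_2$, and denote its derivative at $0$ by $J$. Then
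\begin{equation}\label{eq:expansion}
\langle\Phi(z),\Phi(\tilde z)\rangle=1+\langle Jz,J\tilde z\rangle+O(|z|^3+|\tilde z|^3).
\end{equation}
Let $\omega_1$ and $\omega_2$ be the pull-backs to $\Omega$ of the Fubini--Study forms $\ddbar\log\norm{\cdot}^2$ of $\PP(\cH)$ and $\PP(\cK)$. At $o$ they correspond to the Hermitian forms $|z_1|^2$ and $|Jz_1|^2$.

Finally, we state two theorems from complex analysis.

\begin{theorem}[Poletsky \cite{Poletsky}; for manifolds \cite{LS,Rosay}]\label{thm:poletsky}
Let $w$ be a continuous real function on a connected complex manifold. Let $u(x)$ be the infimum of $\int_0^1w(\gamma(e^{2\pi it}))\ed t$ over the holomorphic maps $\gamma$ from a neighbourhood of the closed unit disc to the manifold with $\gamma(0)=x$. Then $u$ is the largest plurisubharmonic minorant of $w$, or is identically $-\infty$ if there is none.
\end{theorem}

\begin{theorem}[H\"ormander, Demailly \cite{Demailly}]\label{thm:hormander}
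Let $X$ be a projective manifold with a K\"ahler form $\kappa$. Let $L$ be a line bundle with a possibly singular Hermitian metric whose curvature current is at least $\kappa$. For every square integrable $\bar\partial$-closed $(0,1)$-form $\beta$ with values in $K_X\otimes L$, there is a section $b$ with $\bar\partial b=\beta$ and $\int_X|b|^2\le\int_X|\beta|^2$.
\end{theorem}

\section{Plurisubharmonic envelopes}\label{sec:envelopes}

Throughout this section we assume (S). The link between envelopes and holomorphic sections of high degree is familiar from the theory of Bergman kernels \cite{Tian,Berman}. We need a version in which the sections give exact operators.

\begin{definition}
A function $v:\Omega\to[-\infty,0]$ is \emph{$R$-admissible} if, for every local potential $h$ of $\omega_1-R\omega_2$, the function $h+v$ is plurisubharmonic. In particular, $\omega_1-R\omega_2+\ddbar v\ge0$.
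\end{definition}

\begin{proposition}[Basic properties of the envelope]\label{prop:envelope}
If $r(R)<\infty$, then there is an $R$-admissible function $v_R$ such that $v_R(o)=-r(R)$ and $v_R$ is of class $C^{1,1}$ near $o$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:poletsky} on $\GC^0$ to $w(g)=\log\norm{g\psi}^2-R\log\norm{g\varphi}^2$. The envelope $u$ takes the value $-r(R)$ at the identity. If $h$ fixes $o$, then $w(gh)=w(g)+w(h)$ by (S), so maximality gives $u(gh)=u(g)+w(h)$. Thus $u-w$ descends to a function $v_R\le0$ on $\Omega$. It is admissible because the orbit map is a holomorphic submersion.

For the regularity we use the translation argument of Bedford and Taylor \cite{BT}. Fix a norm on the Lie algebra of $\GC$ and let $|X|\le1$. The first two derivatives of $t\mapsto\log\norm{e^{tX}y}^2$ are bounded uniformly in $y\neq0$, $X$ and $t\in\R$. Therefore
\begin{equation}
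w(e^{tX}g)\le w(g)+C|t|,\qquad\tfrac12\big(w(e^{tX}g)+w(e^{-tX}g)\big)\le w(g)+Ct^2.
\end{equation}
Translates of $u$ and their averages are plurisubharmonic, so by maximality $u$ satisfies the same inequalities. Hence $u$ is finite and locally Lipschitz, and $D_X^2u\le C$ as a distribution, where $D_X$ is the derivative along $t\mapsto e^{tX}g$. Plurisubharmonicity gives $D_X^2u+D_{iX}^2u\ge0$, so $|D_X^2u|\le C$. By polarisation $(D_XD_{X'}+D_{X'}D_X)u$ is bounded, and the commutators are bounded because they have order one. It follows that $u$ is locally $C^{1,1}$, and so is $v_R$.
\end{proof}

Below the threshold $R_0$ we can make the function vanish on a whole neighbourhood of $o$.

\begin{proposition}[Flattening]\label{prop:flat}
If $0<R<R_0$, then $R\norm{J}^2<1$, and there is an $R$-admissible function that vanishes near $o$.
\end{proposition}
\begin{proof}
Choose $R<R_1<R_0$ and put $t=R/R_1$. Then $v_{R_1}\le0=v_{R_1}(o)$. Consequently a local potential of $\omega_1-R_1\omega_2$ satisfies the sub-mean value inequality on small circles centred at $o$. Its Levi form at $o$ is therefore nonnegative, which means that $R_1\norm{J}^2\le1$. With $v'=tv_{R_1}$ we obtain
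\begin{equation}
\omega_1-R\omega_2+\ddbar v'\ge(1-t)\omega_1\ \text{ on }\Omega,\qquad
\omega_1-R\omega_2\ge\tfrac12(1-t)\omega_1\ \text{ on }U_\rho
\end{equation}
for a small $\rho$. As $v'$ is $C^{1,1}$ and has a maximum at $o$, we also have $v'=O(|z_1|^2)$ and $\ed v'=O(|z_1|)$.

Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\chi=\eta(\lambda^{-1}\log(|z_1|/\rho))$ on $U_\rho$ and $\chi=1$ elsewhere. For $\lambda\ge1$ we have $|\ed\chi|\le C/(\lambda|z_1|)$ and $|\partial\bar\partial\chi|\le C/(\lambda|z_1|^2)$. Hence $v=\chi v'$ satisfies, on $U_\rho$,
\begin{equation}
\omega_1-R\omega_2+\ddbar v=(1-\chi)(\omega_1-R\omega_2)+\chi(\omega_1-R\omega_2+\ddbar v')+O(1/\lambda).
\end{equation}
This is nonnegative when $\lambda$ is large.
\end{proof}

The local map $y\mapsto y_0^n\Phi(z)^{\otimes m}$ takes values in the right lines, but it is not a polynomial. An admissible function lets us replace it by one.

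\begin{proposition}[Peak maps]\label{prop:peak}
There is an $n_0$ with the following property. Let $v$ be $R$-admissible and continuous near $o$, and let $\rho>0$ be small. For large $n$ and $1\le m\le R(n-n_0)$, put
\begin{equation}
\Theta=\sup_{U_{3\rho}\setminus U_{\rho/2}}\norm{\Phi}^{2m}(1+|z|^2)^{-n}e^{-mv/R}.
\end{equation}
Then there is a homogeneous polynomial map $F:\cH\to\cK^{\otimes m}$ of degree $n$ that is exact for $(\psi^{\otimes n},\varphi^{\otimes m})$, satisfies $F(\psi)=\varphi^{\otimes m}$, and obeys
\begin{equation}\label{eq:peak}
\norm{F(y)-1_{U_\rho}([y])\,y_0^n\,\Phi(z)^{\otimes m}}^2\le Cn^{2d}\,\Theta
\end{equation}
for all unit vectors $y$ with $[y]\in Y$.
\end{proposition}
\begin{proof}
Resolve the singularities of the closure of the graph of $\Omega\to\PP(\cK)$. This gives a projective manifold $X$ containing $\Omega$ as a Zariski open set, a morphism $\pi:X\to Y$ that is an isomorphism over $\Omega$, and a morphism $X\to\PP(\cK)$. Let $L_1$ and $L_2$ be the pull-backs of the two hyperplane bundles, with their Fubini--Study metrics. Since $v$ is bounded above, it extends to $X$ with the same curvature inequality.

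Fix a K\"ahler form $\kappa$, and let $L_0$ be a high power of an ample line bundle. We may assume that $A=K_X\otimes L_0$ is very ample. We may also assume that $L_0$ has a metric of curvature at least $\kappa$ which is smooth away from $o$ and comparable to $|z_1|^{-2d}$ near $o$.

The coherent sheaf $\mathcal{H}om(\pi_*A,\cO_Y)$ is invertible near $o$, and a sufficiently large twist of it is globally generated. Hence, for some $n_0$, there is a homomorphism
\begin{equation}
\theta:\pi_*A\to\cO_Y(n_0)
\end{equation}
that is an isomorphism near $o$. On $\Omega$ it is multiplication by a section of $A^{-1}\otimes L_1^{n_0}$. This section is regular on $X$, since its product with each global section of $A$ is regular and those sections generate $A$. In particular it is bounded.

Now put $n'=n-n_0$ and consider $A\otimes L_1^{n'}\otimes L_2^{-m}$. The bundle $L_2^{-m}$ is isometrically the subbundle of the trivial bundle $\cK^{\otimes m}$ whose fibre at $go$ is $\C(g\varphi)^{\otimes m}$. Near $o$, let $s_0$ be the holomorphic section with $\theta(s_0)=y_0^n\Phi^{\otimes m}$. Let $\chi$ be a smooth cut-off function equal to $1$ on $U_{2\rho}$ and supported in $U_{3\rho}$.

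Multiply the metric of $L_1^{n'}\otimes L_2^{-m}$ by $e^{-mv/R}$. Its curvature becomes
\begin{equation}
\frac mR\big(\omega_1-R\omega_2+\ddbar v\big)+\Big(n'-\frac mR\Big)\omega_1\ge0.
\end{equation}
Theorem~\ref{thm:hormander} therefore gives a solution of $\bar\partial b=\bar\partial(\chi s_0)$ with $\int_X|b|^2\le C\Theta$ in the singular metric. The section $b$ is holomorphic near $o$, and $|z_1|^{-2d}$ is not integrable, so $b(o)=0$. (If $d=0$, take $b=0$.) Since $v\le0$, the integral bound also holds in the smooth metric, in which $A$ carries any fixed smooth metric. We use the smooth metric from now on.

The section $s=\chi s_0-b$ is holomorphic. On coordinate balls of radius $1/n$ the metric varies by a bounded factor. The sub-mean value inequality thus bounds the squared norm of a holomorphic section at the centre by $Cn^{2d}$ times its integral over the ball. At points of $U_\rho$ apply this to $s-s_0=-b$. At the other points apply it to $s$, noting that $|\chi s_0|^2\le C\Theta$ outside $U_{\rho/2}$. We get
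\begin{equation}
|s-1_{U_\rho}s_0|^2\le Cn^{2d}\,\Theta\qquad\text{on }X.
\end{equation}

Finally, $\theta(s)$ is a $\cK^{\otimes m}$-valued section of $\cO_Y(n)$. By Serre vanishing, for large $n$ it is the restriction of a polynomial map $F$. This map takes values in the required lines over $\Omega$ and vanishes on the other components of the orbit, so it is exact. It satisfies $F(\psi)=\varphi^{\otimes m}$ because $b(o)=0$. The bound \eqref{eq:peak} follows on the orbit, and then on $Y$ by continuity.
\end{proof}

\section{Transformation rates}\label{sec:rates}

We first show that the functionals \eqref{eq:functional} bound the success probability from above. In Section~\ref{sec:exponent} we match this bound on the exponential scale. Section~\ref{sec:threshold} contains the finer argument needed to bring the success probability close to one.

\subsection{Upper bound}

\begin{proposition}[Additivity and monotonicity]\label{prop:monotone}
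For every disc $\gamma$ and all unit vectors $\psi,\varphi$, the following hold.
\begin{enumerate}
\item\label{it:additive} $E_\gamma(\psi)\ge0$ and $E_\gamma(\psi\otimes\varphi)=E_\gamma(\psi)+E_\gamma(\varphi)$.
\item\label{it:monotone} $\log p(\psi\to\varphi)\le E_\gamma(\psi)-E_\gamma(\varphi)$.
\item\label{it:stabiliser} If $p(\psi\to\varphi)>0$, then (S) holds.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{it:additive}: The logarithm of the norm of a holomorphic vector-valued function is subharmonic, and the norm is multiplicative.

\ref{it:monotone}: Take $V$ from Lemma~\ref{lem:kraus}\ref{it:krausexists} and write $Vg\psi=g\varphi\otimes f(g)$. The function $f$ is holomorphic on $\GC$, and $\norm{g\varphi}\norm{f(g)}\le\norm{g\psi}$. Therefore
\begin{equation}
\log p(\psi\to\varphi)=\log\norm{f(\gamma(0))}^2\le\int_0^1\log\norm{f(\gamma(e^{2\pi it}))}^2\ed t\le E_\gamma(\psi)-E_\gamma(\varphi).
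\end{equation}

\ref{it:stabiliser}: If $g\psi=\lambda\psi$, then $g\varphi\otimes f(g)=\lambda V\psi$ is a nonzero element of $\varphi\otimes\cE$.
\end{proof}

By additivity, the bound in \ref{it:monotone} is unchanged if a pure catalyst is allowed.

\subsection{The strong converse exponent}\label{sec:exponent}

\begin{proposition}\label{prop:exponent}
If (S) holds and $0<R<R_\infty$, then $\limsup_{n\to\infty}-\frac1n\log p_n(R)\le r(R)$.
\end{proposition}
\begin{proof}
Choose $R<R_1<R_\infty$ and $\epsilon>0$. For large $n$ we have $m=\lfloor Rn\rfloor\le R_1(n-n_0)$, so Proposition~\ref{prop:peak} applies to $v_{R_1}$. By continuity at $o$, we can take $\rho$ so small that $\norm{\Phi}^{2m}\le e^{\epsilon n}$ on $U_\rho$ and $\Theta\le e^{n(r(R_1)+\epsilon)}$.

Let $V$ be the exact operator that corresponds to $F$. By \eqref{eq:peak} and Lemma~\ref{lem:extension},
\begin{equation}
\norm{V|_{S_n}}^2\le Ce^{n(r(R_1)+2\epsilon)}.
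\end{equation}
We also have $\norm{V\psi^{\otimes n}}=1$ and $\dim S_n\le(n+1)^N$. Lemma~\ref{lem:kraus} thus bounds the limit superior by $r(R_1)+2\epsilon$. Let $\epsilon\to0$ and $R_1\to R$. The convex function $r$ is continuous on $(0,R_\infty)$, so the claim follows.
\end{proof}

\subsection{Rates below the threshold}\label{sec:threshold}

Assume (S), fix $0<R<R_0$, and put $m=\lfloor Rn\rfloor$. A single peak map is concentrated too sharply at $o$ to succeed with high probability. We spread it out by attaching an approximately Gaussian state that will be discarded, guided by the Gaussian approximations used in \cite{YMST,YT}.

By Proposition~\ref{prop:flat}, for every small $\delta>0$ there is an operator $B$ on $\C^N$ with
\begin{equation}\label{eq:B}
RJ^*J+B^*B=(1-\delta)I.
\end{equation}
Fix such a $\delta$ and an integer $a\ge0$. Write $e_a(x)=\sum_{i=0}^ax^i/i!$, and define near $0\in\C^N$
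\begin{equation}
\Gamma(z)=\Phi(z)^{\otimes m}\otimes\bigoplus_{i=0}^a\frac{(\sqrt n\,Bz)^{\otimes i}}{\sqrt{i!}}.
\end{equation}
It follows from \eqref{eq:expansion} that, locally uniformly in $\zeta,\tilde\zeta\in\C^N$,
\begin{equation}\label{eq:kernel}
\lim_{n\to\infty}\big\langle\Gamma(\zeta/\sqrt n),\Gamma(\tilde\zeta/\sqrt n)\big\rangle=e^{R\langle J\zeta,J\tilde\zeta\rangle}\,e_a(\langle B\zeta,B\tilde\zeta\rangle).
\end{equation}

We will compare $\Gamma$ with the operator
\begin{equation}\label{eq:T}
T=\binom{n+N}{N}\int_{\norm{y}=1}|y_0|^{2l}\proj{y}^{\otimes n}\ed y,\qquad l=\lfloor\delta n\rfloor.
\end{equation}
Let $\Pi_j$ be the projection onto the subspace of $\Sym^n\cH$ with exactly $j$ factors orthogonal to $\psi$. We identify this subspace isometrically with $\Sym^j\C^N$, so that $\Pi_j(1,z)^{\otimes n}=\binom nj^{1/2}z^{\otimes j}$. Integrating monomials over the sphere gives
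\begin{equation}\label{eq:eigenvalues}
T=\sum_{j=0}^nt_j\Pi_j,\qquad t_j=\prod_{i=-N}^{j-1}\frac{n-i}{n+l-i}.
\end{equation}

\begin{lemma}[The local operator]\label{lem:local}
There are $\rho_1>0$ and linear maps $W$ on $\Sym^n\cH$, one for each $n$, such that
\begin{enumerate}
\item\label{it:localapprox} $\norm{W(1,z)^{\otimes n}-\Gamma(z)}\le Ce^{-cn}$ for $|z|\le\rho_1$,
\item\label{it:localbound} $W^*W\le\big((1+\delta)^N+o(1)\big)T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\sigma$ with $1-\delta<\sigma<(1+\delta)^{-1}$. By \eqref{eq:expansion} and \eqref{eq:B} there is an $\epsilon\in(0,1)$ such that
\begin{equation}\label{eq:gaussianbound}
\norm{\Gamma(z)}^2\le e^{\sigma n|z|^2}\quad\text{for }|z|^2\le\frac\epsilon\sigma,\qquad
q:=\frac{\sigma}{1-\epsilon}\Big(1+\frac{\delta}{1-\epsilon}\Big)<1.
\end{equation}
Let $\Gamma_j$ be the homogeneous part of degree $j$ in the Taylor series of $\Gamma$. Define $W$ by
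\begin{equation}
W(1,z)^{\otimes n}=\sum_{j\le\epsilon n}\Gamma_j(z).
\end{equation}

\ref{it:localapprox}: Put $\rho_1=e^{-1}\sqrt{\epsilon/\sigma}$. For $|z|\le\rho_1$, Cauchy's estimate gives $\norm{\Gamma_j(z)}\le e^{\epsilon n/2-j}$. Sum this over $j>\epsilon n$.

\ref{it:localbound}: Let $1\le j\le\epsilon n$ and $|z|=1$. Cauchy's estimate at radius $\sqrt{j/(\sigma n)}$ gives $\norm{\Gamma_j(z)}^2\le(e\sigma n/j)^j$. The operator $W\Pi_j$ sends $z^{\otimes j}$ to $\binom nj^{-1/2}\Gamma_j(z)$. We bound its norm by the Hilbert--Schmidt norm, computed from the analogue of \eqref{eq:resolution} for $\Sym^j\C^N$. Using $\binom nj\ge((1-\epsilon)n)^j/j!$ and $j!\le e\sqrt j\,(j/e)^j$, we find
\begin{equation}
\norm{W\Pi_j}^2\le(j+1)^N\binom nj^{-1}\Big(\frac{e\sigma n}{j}\Big)^j\le e(j+1)^{N+1}\Big(\frac{\sigma}{1-\epsilon}\Big)^j.
\end{equation}
By \eqref{eq:eigenvalues}, $t_j\ge(1+\delta/(1-\epsilon))^{-N-j}$ in this range. Since $W\Pi_j=0$ for $j>\epsilon n$, we obtain
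\begin{equation}\label{eq:tail}
\Big\|WT^{-1/2}\sum_{j>j_0}\Pi_j\Big\|^2\le C\sum_{j>j_0}(j+1)^{N+1}q^j,
\end{equation}
which tends to $0$ as $j_0\to\infty$, uniformly in $n$.

Now fix $j_0$. As $n\to\infty$, the vector $\Pi_j(1,\zeta/\sqrt n)^{\otimes n}$ converges to $\zeta^{\otimes j}/\sqrt{j!}$, and the Taylor coefficients in \eqref{eq:kernel} converge. Hence the compression of $W^*W$ to $\bigoplus_{j\le j_0}\Sym^j\C^N$ converges. The matrix elements of its limit between the vectors $\bigoplus_j\zeta^{\otimes j}/\sqrt{j!}$ are given by the terms of degree at most $j_0$ on the right of \eqref{eq:kernel}.

Replacing $e_a$ by the full exponential adds a positive semidefinite kernel and, by \eqref{eq:B}, produces $\exp((1-\delta)\langle\zeta,\tilde\zeta\rangle)$. The limit operator is therefore at most $\bigoplus_j(1-\delta)^jI$. Also $t_j\to(1+\delta)^{-N-j}$, so
\begin{equation}
\limsup_{n\to\infty}\Big\|WT^{-1/2}\sum_{j\le j_0}\Pi_j\Big\|^2\le\max_{j\ge0}\,(1-\delta)^j(1+\delta)^{N+j}=(1+\delta)^N.
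\end{equation}
Together with \eqref{eq:tail}, this proves \ref{it:localbound}.
\end{proof}

The operator $W$ has the desired norm, but it need not be exact. The next proof shows that on $S_n$ it is exponentially close to an exact operator.

\begin{proposition}\label{prop:threshold}
If (S) holds and $0<R<R_0$, then $p_n(R)\to1$.
\end{proposition}
\begin{proof}
Choose $R<R'<R_0$ and an $R'$-admissible $v$ that vanishes near $o$. Take $\rho$ so small that $v=0$ on $U_{3\rho}$ and $|z|\le\rho_1$ on $U_\rho$. For large $n$, apply Proposition~\ref{prop:peak} in degree $n-a$. Since $R\norm{J}^2<1$, we have $\Theta\le Ce^{-cn}$, after decreasing $\rho$ if necessary. Define an exact operator $V$ on $\Sym^n\cH$ by
\begin{equation}
Vy^{\otimes n}=F(y)\otimes\bigoplus_{i=0}^a\frac{y_0^{a-i}(\sqrt n\,By')^{\otimes i}}{\sqrt{i!}}.
\end{equation}
The second factor is $O(n^{a/2})$ on unit vectors. For unit $y$ with $[y]\in Y$, \eqref{eq:peak} therefore gives
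\begin{equation}\label{eq:Vlocal}
Vy^{\otimes n}=1_{U_\rho}([y])\,y_0^n\,\Gamma(z)+O(e^{-cn}).
\end{equation}

The same estimate holds for $W$. On $U_\rho$ this is Lemma~\ref{lem:local}\ref{it:localapprox}. On $Y\setminus U_\rho$ the norm $\norm{y'}$ is bounded away from zero. There we use Lemma~\ref{lem:local}\ref{it:localbound} and $t_j\le(n/(n+l))^j$ to get
\begin{equation}
\norm{Wy^{\otimes n}}^2\le C\langle y^{\otimes n},Ty^{\otimes n}\rangle\le C\Big(1-\frac{l}{n+l}\norm{y'}^2\Big)^n\le Ce^{-cn}.
\end{equation}
Lemma~\ref{lem:extension} now shows that $\norm{(V-W)|_{S_n}}$ is exponentially small.

We can now evaluate the first fraction in \eqref{eq:twirl}. Averaging $T$ over $G$ replaces $|y_0|^{2l}$ in \eqref{eq:T} by $\int_G|\langle g\psi,y\rangle|^{2l}\ed g$. By \eqref{eq:resolution}, Lemma~\ref{lem:laplace} and Lemma~\ref{lem:local}\ref{it:localbound}, the denominator is at most
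\begin{equation}
\frac{(1+\delta)^N+o(1)}{\vol M}\Big(\frac{\pi}{\delta n}\Big)^{k/2}.
\end{equation}
The numerator is the average of $\norm{Vy^{\otimes n}}^2$ over $[y]\in M$ with respect to the normalised volume. Rescale a neighbourhood of $o$ in $M$ by $z=\zeta/\sqrt n$. By \eqref{eq:Vlocal}, \eqref{eq:kernel} and Fatou's lemma,
\begin{equation}
\liminf_{n\to\infty}\,n^{k/2}\vol M\int_G\norm{V(g\psi)^{\otimes n}}^2\ed g\ge\int_{T_oM}e^{-|\zeta|^2+R|J\zeta|^2}e_a(|B\zeta|^2)\ed\zeta.
\end{equation}
As $a\to\infty$, the right hand side increases to $\int_{T_oM}e^{-\delta|\zeta|^2}\ed\zeta=(\pi/\delta)^{k/2}$. Hence $\liminf_np_n(R)\ge(1+\delta)^{-N}$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (S) is unchanged when the two states are replaced by positive tensor powers. The first assertion therefore follows from Proposition~\ref{prop:monotone}\ref{it:stabiliser}. Assume (S) from now on.

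Proposition~\ref{prop:monotone} gives
\begin{equation}
-\log p_n(R)\ge\lfloor Rn\rfloor E_\gamma(\varphi)-nE_\gamma(\psi)
\end{equation}
for every disc. Thus $\liminf_n-\frac1n\log p_n(R)\ge r(R)$ for all $R>0$. This proves \ref{it:converse}, and also \ref{it:exponent} for $R>R_\infty$. For $R<R_\infty$, the opposite bound is Proposition~\ref{prop:exponent}.

Suppose that $p(\psi^{\otimes n_1}\to\varphi^{\otimes m_1})=p>0$. Run this protocol independently on blocks of $n_1$ copies, keep the required number of successful outputs, and discard everything else. This is a covariant operation. By Hoeffding's inequality, it reaches every rate below $pm_1/n_1$ with exponentially small failure probability. For $R<R'<R_0$, Proposition~\ref{prop:threshold} at rate $R'$ provides a block with $pm_1/n_1>R$, which proves \ref{it:direct}.

It remains to show that $R_0>0$. On a Zariski neighbourhood of $o$ in $Y$ we can write $\Phi=F/f$, where $F$ and $f$ are homogeneous polynomials of the same degree and $f(\psi)\neq0$. Multiply $F$ by a homogeneous polynomial that vanishes on the rest of $Y$ but not at $o$. The product is exact and is nonzero at $\psi$. By Lemma~\ref{lem:kraus}, $p(\psi^{\otimes n_1}\to\varphi)>0$ for some $n_1\ge1$. The preceding paragraph then gives a positive rate with success probability tending to one, and \ref{it:converse} implies that $R_0$ is at least this rate.
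\end{proof}

\subsection{Examples}\label{sec:examples}

Let $G$ be a torus. Denote by $\Lambda_\psi$ the cumulant generating function of the distribution of weights in the state $\psi$, and by $I_\psi$ its Legendre transform. The latter is the abelian case of the rate function used in \cite{Vrana}. A $G$-invariant function on $\GC$ is plurisubharmonic precisely when it is convex in logarithmic coordinates. By Theorem~\ref{thm:poletsky}, $-r(R)$ is therefore the value at $0$ of the convex envelope of $\Lambda_\psi-R\Lambda_\varphi$. Explicitly,
\begin{equation}
\begin{split}
r(R)&=\inf_\nu\sup_t\big[R\Lambda_\varphi(t)+\langle\nu,t\rangle-\Lambda_\psi(t)\big]\\
&=\inf_\nu\sup_{x:\,I_\varphi(x)<\infty}\big[I_\psi(Rx+\nu)-RI_\varphi(x)\big].
\end{split}
\end{equation}
This vanishes when the tangent plane at $0$ is a minorant of $\Lambda_\psi-R\Lambda_\varphi$. Consequently
\begin{equation}
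R_0=\inf_t\frac{\Lambda_\psi(t)-\langle\nabla\Lambda_\psi(0),t\rangle}{\Lambda_\varphi(t)-\langle\nabla\Lambda_\varphi(0),t\rangle},
\end{equation}
where $t$ ranges over the points at which the denominator is positive. The behaviour at $t\to0$ gives the comparison of variances that governs transformations with vanishing error.

Next let $G=SU(2)$, $\psi=|j,\mu\rangle$ and $\varphi=|\tfrac12,\tfrac12\rangle$. Put $\alpha=j+\mu$ and $\beta=j-\mu$, and assume that $\alpha\ge1$ and $\alpha\neq\beta$. If $g\in SL_2(\C)$ has columns $\xi$ and $\eta$, then $g\varphi=\xi$ and $g\psi=\binom{\alpha+\beta}{\alpha}^{1/2}\xi^\alpha\eta^\beta$ in $\Sym^{2j}\C^2$. Unique factorisation of binary forms shows that (S) holds.

Bombieri's inequality \cite{BBEM} gives $\norm{g\psi}\ge\norm{\xi}^\alpha\norm{\eta}^\beta$. Averaging the logarithm over a disc, we obtain $E_\gamma(\psi)\ge\alpha E_\gamma(\varphi)$, so $R_0\ge\alpha$. Conversely, an exact operator sends $(\xi^\alpha\eta^\beta)^{\otimes n}$ to $\xi^{\otimes m}\otimes f(\xi,\eta)$, where $f$ is a polynomial map. Comparing degrees in $\xi$ shows that $f=0$ unless $m\le\alpha n$. Hence
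\begin{equation}
R_0=j+\mu.
\end{equation}
The quantum geometric tensor gives the rate $(j+\mu)(j-\mu+1)$ for transformations with vanishing error \cite{YMST}. For instance, a three-qubit W state with two spins up yields four polarised spins per copy approximately, but only two exactly.

\appendix

\section{Proofs of technical statements}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
By composing with unit linear functionals, we may assume that $V$ is scalar valued. We may also assume that the supremum is at most $1$. Let $Z\subseteq\cH$ be the cone over $Y$, and let $\mathbb{B}$ be the open ball of radius $e^{\epsilon/2}$ in $\cH$. The polynomial $P(y)=Vy^{\otimes n}$ is bounded by $e^{\epsilon n/2}$ on $Z\cap\mathbb{B}$.

By Cartan's Theorem B, restriction of holomorphic functions from $\mathbb{B}$ to the reduced analytic set $Z\cap\mathbb{B}$ is surjective. It is a continuous map of Fr\'echet spaces, and hence open. Thus $P|_{Z\cap\mathbb{B}}$ has a holomorphic extension bounded by $Ce^{\epsilon n/2}$ on the closed unit ball, with $C$ independent of $P$ and $n$.

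The homogeneous part of degree $n$ of this extension satisfies the same bound. It still agrees with $P$ on $Z$, because $Z$ is a cone. The corresponding functional on $\Sym^n\cH$ agrees with $V$ on $S_n$. By \eqref{eq:resolution}, its norm is at most $\binom{n+N}{N}^{1/2}Ce^{\epsilon n/2}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
The Haar measure induces the normalised volume on $M$, and $\cos^2t\le e^{-t^2}$ on $[0,\pi/2]$. It is therefore enough to bound $\int_Me^{-l\operatorname{dist}(x,y)^2}\ed x$.

Given $\eta>0$, choose $t>0$ with the following properties for every $x_0\in M$. On the ball of radius $2t$ around $x_0$, normal coordinates distort distances by a factor of at most $1+\eta$. In these coordinates $M$ is a graph over a subset of $T_{x_0}M$, with volume element at most $1+\eta$.

Points at distance at least $t$ from $y$ contribute $O(e^{-lt^2})$. If some $x_0\in M$ is closer than $t$ to $y$, then all the remaining points lie in the ball of radius $2t$ around $x_0$. Projecting onto $T_{x_0}M$ does not increase Euclidean distances. The contribution of these points is thus at most
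\begin{equation}
(1+\eta)\int_{\R^k}e^{-l|\xi|^2/(1+\eta)^2}\ed\xi=(1+\eta)^{k+1}\Big(\frac\pi l\Big)^{k/2}.
\end{equation}
Both bounds are uniform in $y$, and $\eta$ is arbitrary.
\end{proof}

\end{document}
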